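\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\centerline{\large\bf A short proof of uniqueness for continuity equations}

\vspace*{0.4cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

We derive both uniqueness theorems of Bogachev, Da Prato, R\"ockner and
Shaposhnikov for signed solutions to the continuity equation from one
differential inequality along a trajectory. We also remove one of the
hypotheses of the second theorem.

\section*{Introduction}

This note is concerned with signed, possibly singular, measures on $\R^d$
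that satisfy the continuity equation
$$
\partial_t\mu_t+{\rm div}(b\mu_t)=0 .
$$
For nonnegative measures, the superposition principle reduces the question of
uniqueness to the same question for the ordinary equation $\dot x=b(x,t)$
(see \cite[Chapter~8]{AGS}). For signed measures this reduction fails, as
shown by Bonicatto and Gusev \cite{BG}. Uniqueness of signed solutions is
known for Lipschitz fields (see \cite[Proposition~8.1.7]{AGS}) and under
conditions of Osgood type (see \cite{AB} and~\cite{CJMO}).

Bogachev, Da Prato, R\"ockner and Shaposhnikov \cite{BDRS} found a criterion
that applies even to such fields as $b(x)=\sqrt{|x|}$. Roughly speaking, the
difference $\mu$ of two solutions vanishes if $(b-b_k)\sqrt{V_k}\to0$ locally
in $L^1(|\mu|)$ for some smooth fields $b_k$ and weights $V_k$ linked by an
inequality of Lyapunov type. The criterion has two versions
(Theorems~\ref{th1} and~\ref{th2} below). Their proof, which is the only one
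known to us, combines duality with a gradient estimate for the adjoint
equation. As in their earlier work \cite{BDRS0} on second order equations,
the estimate comes from Bernstein's method: one differentiates the equation,
derives a partial differential inequality for $|\nabla f|^2/V_k$, and applies
the maximum principle for degenerate parabolic operators. This is carried out
separately for each theorem.

We keep the duality, but need neither Bernstein's method nor a maximum
principle. The point is that the inequality linking $b_k$ and $V_k$ says
exactly that
$$
\frac{d}{dt}\bigl(V_k|\eta|^2\bigr)\le C\,V_k|\eta|^2
$$
for every tangent vector $\eta$ carried by the flow of $b_k$. This line
replaces the gradient estimates of both Lemma~1.3 and Lemma~1.6 in
\cite{BDRS}. Moreover, we test $\mu$ in space and time at once, so there is
no need to construct a set of times that is good for all test functions.
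The only tools are Gronwall's inequality and the smooth dependence of
solutions to ordinary equations on initial data.

These ingredients are classical. Bounding the length of a tangent vector in a
suitable Riemannian metric goes back to Lewis \cite{L} and is known in control
theory as contraction analysis (see \cite{LS} and~\cite{FS}). The test
function \eqref{eu} is the one used for Lipschitz fields in
\cite[Proposition~8.1.7]{AGS}. The control of supports by linear growth in the
first theorem and the idea of cutting off the field in the second are taken
from~\cite{BDRS}.

Both theorems are proved in full in Section~1. In Section~2 we show that the
same argument admits matrix weights, and that the term $\delta|b_k|^2$ in the
second theorem can be omitted.

\section{Main result}

Let $b\colon\R^d\times[0,T]\to\R^d$ be a Borel field. We deal with the Cauchy
problem
\begin{equation}\label{e1}
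\partial_t\mu+{\rm div}(b\mu)=0,\qquad \mu|_{t=0}=\nu .
\end{equation}
Here $\mu=\mu_t(dx)\,dt$, the signed Borel measures $\nu$ and $\mu_t$ on
$\R^d$ are locally bounded, $\mu_t$ is measurable in $t$, and the measure
$|\mu|=|\mu_t|(dx)\,dt$ is finite on $U\times[0,T]$ for every ball $U$.
Balls are open, and the gradient $\nabla$ and the Jacobian matrix $D$ are
taken in the variable $x$. For a vector field $h$ we write
$$
L_hu=\partial_tu+\langle h,\nabla u\rangle,\qquad
\lambda(h)=\max_{|\xi|=1}\langle Dh\,\xi,\xi\rangle .
$$

Following \cite{BDRS}, we call $\mu$ a solution to \eqref{e1} if $b$ is
$|\mu|$-integrable on all sets $U\times[0,T]$ and each function
$u\in C^1(\R^d\times[0,T))$ vanishing for large $|x|$ satisfies
$$
\int_{\R^d} u(x,t)\,\mu_t(dx)=\int_{\R^d} u(x,0)\,\nu(dx)
+\int_0^t\int_{\R^d} L_bu\,d\mu_s\,ds
$$
for almost all $t$. If $u$ also vanishes for $t$ near $T$, then by taking such
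a value of $t$ we obtain for the difference $\mu$ of two solutions
\begin{equation}\label{e2}
\int L_bu\,d\mu=0 ,
\end{equation}
where the integral is over $\R^d\times[0,T]$. The equation will be used only
in this form.

\begin{theorem}[{\cite[Theorem 1.1]{BDRS}}]\label{th1}
Let $\mu$ be the difference of two solutions to \eqref{e1} and let $C_1\ge0$.
Suppose that to each ball $U$ there correspond a number $C_2\ge0$, fields
$b_k\in C^\infty(\R^d\times\R,\R^d)$ and positive functions
$V_k\in C^1(\R^d)$ with the following properties:

{\rm(i)} $|b_k(x,t)|\le C_1(1+|x|)$ on $U\times[0,T]$;

{\rm(ii)} $\inf_k\inf_UV_k>0$ and
$\langle b_k,\nabla V_k\rangle\le\bigl(C_2-2\lambda(b_k)\bigr)V_k$
on $U\times[0,T]$;

{\rm(iii)} $\displaystyle\int_{U\times[0,T]}|b-b_k|\sqrt{V_k}\,d|\mu|\to0$
as $k\to\infty$.

\noindent Then $\mu=0$.
\end{theorem}

The meaning of (ii) is easiest to see on the real line.

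\begin{example}\label{ex1}
If $d=1$, $b_k=b_k(x)>0$ and $V_k=b_k^{-2}$, then
$b_kV_k'=-2b_k'V_k$. The weighted length $\int\sqrt{V_k}\,dx$ of an interval
is the time needed to traverse it, and this is preserved by the flow. For
$b(x)=\sqrt{|x|}$ and $b_k(x)=(x^2+k^{-2})^{1/4}$, the integrand in (iii)
equals $1-b/b_k$, which is bounded and tends to zero for $x\ne0$. So there is
at most one solution with $|\mu_t|(\{0\})=0$ for almost all $t$
(see \cite[Example~1.2]{BDRS}).
\end{example}

In general, (ii) bounds the rate at which the flow stretches weighted length,
and this is all that the proof requires.

Let $h$ be a smooth field on $\R^d\times\R$ vanishing for large $|x|$. Denote
by $X_s=X_s(x,t)$ the solution to $\frac{d}{ds}X_s=h(X_s,s)$ with $X_t=x$.
It exists for all $s$ and is smooth in $(s,x,t)$. For
$\psi\in C_0^\infty(\R^d\times(0,T))$ set
\begin{equation}\label{eu}
u(x,t)=\int_t^T\psi(X_s,s)\,ds .
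\end{equation}
This function is smooth, vanishes for $t$ near $T$, and satisfies
\begin{equation}\label{e3}
|u|\le T\max|\psi|,\qquad L_hu=-\psi .
\end{equation}
The last equality holds because, as $(x,t)$ moves along a trajectory, only
the lower limit in \eqref{eu} changes.

\begin{lemma}\label{l1}
Let $U$ be a ball, $V\in C^1(U)$, $V\ge m>0$, $C\ge0$, and let
$$
\langle h,\nabla V\rangle+2\lambda(h)V\le CV\quad\text{on } U\times[0,T].
$$
If $0\le t\le s\le T$ and $X_r(x,t)\in U$ for all $r\in[t,s]$, then
$$
\|DX_s(x,t)\|\le K\sqrt{V(x)},\quad\text{where } K=(e^{CT}/m)^{1/2}.
$$
\end{lemma}

\begin{proof}
For $\eta\in\R^d$, the vector $\eta_r=DX_r\,\eta$ satisfies
$\dot\eta_r=Dh(X_r,r)\eta_r$ and $\eta_t=\eta$. Hence
$$
\frac{d}{dr}\bigl(V(X_r)|\eta_r|^2\bigr)
=\langle h,\nabla V\rangle|\eta_r|^2+2V\langle Dh\,\eta_r,\eta_r\rangle
\le C\,V(X_r)|\eta_r|^2 ,
$$
so that $m|\eta_s|^2\le V(X_s)|\eta_s|^2\le e^{CT}V(x)|\eta|^2$.
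\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\psi\in C_0^\infty(\R^d\times(0,T))$ vanish for $|x|\ge\varrho$. Take
$C_2$, $b_k$, $V_k$ for the ball $U=\{|x|<R\}$ with
$R=(1+\varrho)e^{C_1T}$. Let $h$ be the product of $b_k$ and a cut-off
function equal to $1$ on $U$. For $0\le t\le s\le T$ we have
\begin{equation}\label{e4}
|X_s|\le\varrho\quad\Longrightarrow\quad X_r\in U\ \text{ for all } r\in[t,s].
\end{equation}
Indeed, follow the trajectory backwards from time $s$. As long as it is in
$U$, condition (i) and Gronwall's inequality give
$1+|X_r|\le(1+\varrho)e^{C_1(s-r)}\le R$, so it cannot reach $\partial U$.

We now differentiate \eqref{eu} in $x$. Only those $s$ with $|X_s|\le\varrho$
contribute, so \eqref{e4} and Lemma~\ref{l1} show that, for $t\in[0,T]$, both
$u$ and $\nabla u$ vanish outside $U$ and
\begin{equation}\label{e5}
|\nabla u|\le M\sqrt{V_k}\quad\text{on } U\times[0,T],
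\end{equation}
where $M=TK\max|\nabla\psi|$ is independent of $k$. By \eqref{e2},
\eqref{e3} and (iii),
$$
\Bigl|\int\psi\,d\mu\Bigr|
=\Bigl|\int\langle b-b_k,\nabla u\rangle\,d\mu\Bigr|
\le M\int_{U\times[0,T]}|b-b_k|\sqrt{V_k}\,d|\mu|\to0 .
$$
As this holds for every $\psi$, we have $\mu=0$.
\end{proof}

In the second version of the criterion, the bound on $b_k$ is traded for a
condition on the flux of $\mu$ at infinity.

\begin{theorem}[{\cite[Theorem 1.4]{BDRS}}]\label{th2}
Let $\mu$ be the difference of two solutions to \eqref{e1} and let

{\rm(i)} $\displaystyle\frac1N\int_{\{N<|x|<2N\}\times[0,T]}|b|\,d|\mu|\to0$
as $N\to\infty$.

\noindent Suppose that to each ball $U$ there correspond numbers $C>0$,
$\delta>0$, fields $b_k\in C^\infty(U\times\R,\R^d)$ and functions
$V_k\in C^1(U)$ with the following properties:

{\rm(ii)} $\inf_k\inf_UV_k>0$ and
$\langle b_k,\nabla V_k\rangle\le
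\bigl(C-\delta|b_k|^2-2\lambda(b_k)\bigr)V_k$ on $U\times[0,T]$;

{\rm(iii)} $\displaystyle\int_{U\times[0,T]}|b-b_k|\sqrt{V_k}\,d|\mu|\to0$
as $k\to\infty$.

\noindent Then $\mu=0$.
\end{theorem}

\begin{proof}
Let $\psi$ and $\varrho$ be as above, $N\ge\varrho$ and $U=\{|x|<3N\}$.
Choose $\zeta\in C_0^\infty(U)$ with $0\le\zeta\le1$ and $\zeta=1$ for
$|x|\le2N$, and put $h=\zeta^2b_k$. Since
$\lambda(h)\le\zeta^2\lambda(b_k)+2\zeta|b_k||\nabla\zeta|$, condition (ii)
gives
$$
\frac{\langle h,\nabla V_k\rangle}{V_k}+2\lambda(h)
\le C-\delta\zeta^2|b_k|^2+4\zeta|b_k||\nabla\zeta|
\le C+\frac4\delta\max|\nabla\zeta|^2 .
$$
So Lemma~\ref{l1} applies. Moreover, \eqref{e4} holds because all points
outside $U$ are at rest. Thus the function \eqref{eu} again satisfies
\eqref{e5} with $M$ independent of $k$.

Let $\varphi_N(x)=\varphi(x/N)$, where $\varphi$ is smooth, equals $1$ for
$|x|\le1$ and vanishes for $|x|\ge2$. Applying \eqref{e2} to $\varphi_Nu$, we
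get
$$
\int\psi\,d\mu=\int\varphi_N\langle b-b_k,\nabla u\rangle\,d\mu
+\int u\,\langle b,\nabla\varphi_N\rangle\,d\mu .
$$
The first term on the right tends to zero as $k\to\infty$ by \eqref{e5} and
(iii). The absolute value of the second is at most
$T\max|\psi|\max|\nabla\varphi|$ times the expression in (i), for all $k$.
It remains to let $k\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{remark}
Lemma~1.3 of \cite{BDRS} assumes the inequality for the weight on the whole
space, whereas Theorem~\ref{th1} supplies it only on a ball. No such
discrepancy arises here, since Lemma~\ref{l1} involves one trajectory at a
time.
\end{remark}

\section{Corollaries and examples}

We give two extensions, neither of which is needed for the proofs above.
First, the metric $V_k(x)|\eta|^2$ can be replaced by any Riemannian metric.

\begin{corollary}\label{c1}
Theorem~\ref{th1} remains true if the functions $V_k$ are replaced by
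quadratic forms $W_k(x,\eta)=\langle A_k(x)\eta,\eta\rangle$ with $C^1$
coefficients, and {\rm(ii)}, {\rm(iii)} are replaced by the following
conditions:

{\rm(ii$'$)} there is $m>0$ such that, for all $k$,
$(x,t)\in U\times[0,T]$ and $\eta\in\R^d$,
$$
W_k\ge m|\eta|^2,\qquad
\langle b_k,\nabla_xW_k\rangle+\langle Db_k\,\eta,\nabla_\eta W_k\rangle
\le C_2W_k ;
$$

{\rm(iii$'$)}
$\displaystyle\int_{U\times[0,T]}W_k(x,b-b_k)^{1/2}\,d|\mu|\to0$
as $k\to\infty$.
\end{corollary}

\begin{proof}
In the notation of Lemma~\ref{l1}, we have
$\frac{d}{dr}W_k(X_r,\eta_r)\le C_2W_k(X_r,\eta_r)$ while $X_r\in U$, whence
$|\eta_s|\le KW_k(x,\eta)^{1/2}$. In place of \eqref{e5} we obtain
$|\langle\eta,\nabla u\rangle|\le MW_k(x,\eta)^{1/2}$. We use this with
$\eta=b-b_k$ in the last step of the proof of Theorem~\ref{th1}.
\end{proof}

\begin{example}
Let $b(x)=(\sqrt{|x_1|},\dots,\sqrt{|x_d|})$. With
$\beta_k(y)=(y^2+k^{-2})^{1/4}$, put
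$$
b_k(x)=\bigl(\beta_k(x_1),\dots,\beta_k(x_d)\bigr),\qquad
W_k(x,\eta)=\sum_{i=1}^d\frac{\eta_i^2}{\beta_k(x_i)^2}.
$$
The bound $\beta_k(y)\le1+|y|$ gives (i) and the first inequality in (ii$'$).
The left side of the second inequality is zero. Finally,
$W_k(x,b-b_k)\le d$, and $W_k(x,b-b_k)\to0$ if $x_1\cdots x_d\ne0$. Hence
\eqref{e1} has at most one solution such that $|\mu_t|$ gives no mass to the
coordinate hyperplanes for almost all~$t$.
\end{example}

In Theorem~\ref{th2} the term $\delta|b_k|^2$ served only to absorb the
derivative of the cut-off function $\zeta$. It can be dropped if the fields
$b_k$ are uniformly bounded on $U\times[0,T]$, as noted in
\cite[Remark~1.5]{BDRS}. In fact it can always be dropped: instead of slowing
down the field, we discard the trajectories that go too far.

\begin{proposition}
Theorem~\ref{th2} holds with $\delta=0$.
\end{proposition}

\begin{proof}
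Let $\psi$, $\varrho$ and $N\ge\varrho$ be as before. Take $C$, $b_k$, $V_k$
for the ball $\{|x|<5N\}$. Let $h$ be the product of $b_k$ and a cut-off
function supported in this ball and equal to $1$ on $U=\{|x|<4N\}$. Then
Lemma~\ref{l1} applies on $U$ with $K$ independent of~$k$.

Fix smooth functions $g\colon\R^d\to[0,2]$ and $\theta\colon\R\to[0,1]$ such
that $g=0$ for $|x|\le2N$, $g=2$ for $|x|\ge3N$, $\theta=1$ near zero and
$\theta=0$ on $[1,\infty)$. Since $h$ is bounded on $\R^d\times[0,T]$, a
trajectory needs at least some time $\tau_k>0$ to cross the layer
$3N\le|x|\le4N$. Choose an integer $p=p(k)\ge2$ with $2^p\tau_k>1$. For
$0\le t\le s\le T$ set
$$
G_s(x,t)=\Bigl(\int_t^sg(X_r)^p\,dr\Bigr)^{1/p},\qquad
u(x,t)=\int_t^T\psi(X_s,s)\,\theta(G_s)\,ds .
$$
The function $u$ is smooth, because $G_s^p$ is smooth and $\theta$ is constant
near zero. It vanishes for $t$ near $T$, and $|u|\le T\max|\psi|$. Since
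$G_t=0$ and $L_h(G_s^p)=-g(x)^p$, we have $L_hu=-\psi$ for $|x|\le2N$.

The gradient of the integrand defining $u$ vanishes unless $|X_s|\le\varrho$
and $G_s\le1$. In that case, by the choice of $p$, the trajectory does not
cross the layer during $[t,s]$, and so it stays in $U$. By Lemma~\ref{l1},
$\|DX_r\|\le K\sqrt{V_k(x)}$ for all $r\in[t,s]$. If in addition $G_s>0$, then
H\"older's inequality yields
\begin{align*}
|\nabla G_s|
&\le G_s^{1-p}\int_t^sg(X_r)^{p-1}\,|\nabla g(X_r)|\,\|DX_r\|\,dr\\
&\le T^{1/p}K\max|\nabla g|\,\sqrt{V_k(x)} .
\end{align*}
As $T^{1/p}\le1+T$, we obtain \eqref{e5} with the constant
$$
M=TK\bigl(\max|\nabla\psi|+(1+T)\max|\psi|\max|\theta'|\max|\nabla g|\bigr),
$$
which depends on neither $p$ nor $k$. The second paragraph of the proof of
Theorem~\ref{th2} uses only these properties of $u$, so it applies without
change.
\end{proof}

\end{document}
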